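\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Proximity of Integrally Convex Functions:\\
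An Exponential Upper Bound and\\ a Superpolynomial Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriguchi, Murota, Tamura and Tardella proved that an $\alpha$-local minimizer
of an integrally convex function of $n$ variables lies within distance
$\beta_n(\alpha-1)$ of a global minimizer, where $\beta_n$ is of order
$(n+1)!/2^{n}$. Their lower bound on the coefficient is quadratic in $n$.
We show that the coefficient can be taken to be $2^{n-1}$, which is optimal for
$n\le 3$. We also show that it cannot be smaller than $\exp(cn^{1/4})$ for
large $n$, where $c>0$ is an absolute constant. In particular, integrally convex
functions have no proximity theorem with a polynomial coefficient.
\end{abstract}

\section{Introduction}

A scaling algorithm minimizes a function $f:\ZZ^n\to\RR\cup\{+\infty\}$ by
searching with a large step length $\alpha$ and then refining the step.
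Its efficiency depends on how far the outcome of a coarse search can be from a
true minimizer. For a positive integer $\alpha$, a point $x^\alpha\in\dom f$ is
an \emph{$\alpha$-local minimizer} if
\[
 f(x^\alpha)\le f(x^\alpha+\alpha d)\qquad(d\in\{-1,0,1\}^n).
\]
A proximity theorem bounds the $\ell_\infty$-distance from such a point to the
set of minimizers.

The bound $n(\alpha-1)$ holds for L$^\natural$-convex and M$^\natural$-convex
functions \cite[Theorems 7.18 and 6.37]{Mbook}, and for discrete midpoint convex
functions and their directed variant \cite{DMC,TT}. All of these belong to the
class of integrally convex functions of Favati and Tardella \cite{FT}.
For the whole class, Moriguchi, Murota, Tamura and Tardella proved the following.

\begin{theorem}[{\cite[Theorem 5.1]{MMTT}}]\label{THold}
Let $\beta_1=1$, $\beta_2=2$, and $\beta_n=\frac{n+1}{2}\beta_{n-1}+1$ for
$n\ge3$. Every $\alpha$-local minimizer of an integrally convex function on
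$\ZZ^n$ is within distance $\beta_n(\alpha-1)$ of a minimizer.
Moreover, $\beta_n\le (n+1)!/2^{n-1}$.
\end{theorem}

Let $\beta_n^*$ be the smallest number that can replace $\beta_n$ in the first
assertion, for all $\alpha$. Examples 4.4 and 4.5 of \cite{MMTT} give
$\beta_3^*\ge4$ and, for even $n$, $\beta_n^*\ge(n-2)^2/4$.
To our knowledge neither side has been improved since; see the discussion in
\cite[Section 5]{DMC} and the survey \cite[Theorem 4.7]{MT}. In particular, it was
not known whether $\beta_n^*$ is polynomial in $n$.

\bigskip
We prove the following.
\begin{itemize}
\item An exponential upper bound, $\beta_n^*\le 2^{n-1}$ (Theorem~\ref{THupper}).
It is attained for $n\le3$ and every $\alpha$ (Example~\ref{EXzono}).
\item A superpolynomial lower bound, $\beta_n^*\ge\exp(cn^{1/4})$ for all large $n$
(Theorem~\ref{THlower}). It holds already for functions whose effective domain
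is a box.
\end{itemize}
Thus the correct order of $\log\beta_n^*$ lies between $n^{1/4}$ and $n$,
where previously it was known to lie between $\log n$ and $n\log n$.
We do not determine it exactly.

Section~\ref{SCprel} recalls integral convexity and gives a sufficient condition
for it in terms of Hessians. The upper bound is proved in Section~\ref{SCupper}
and the lower bound in Section~\ref{SClower}. Section~\ref{SCconcl} lists what
remains open. Two analytic tools are proved in the appendices.

\section{Integrally Convex Functions and Hessians}\label{SCprel}

For $x\in\RR^n$ let $N(x)=\{y\in\ZZ^n\mid \|y-x\|_\infty<1\}$.
The local convex extension $\tilde f(x)$ is the minimum of $\sum_y\lambda_yf(y)$
over all representations $x=\sum_y\lambda_y y$ of $x$ as a convex combination of
points of $N(x)$. The function $f$ is \emph{integrally convex} if $\tilde f$ is
convex. This property is preserved by integer translations, and by permutations
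and sign changes of the variables. We use the following local characterization.

\begin{theorem}[{\cite[Proposition 3.3]{FT}, \cite[Theorem 2.4]{MMTT}}]\label{THlocal}
If $\dom f$ is an integer box, then $f$ is integrally convex if and only if
$2\tilde f((x+x')/2)\le f(x)+f(x')$ for all $x,x'\in\dom f$ with
$\|x-x'\|_\infty=2$.
\end{theorem}

All matrices below are real and symmetric unless stated otherwise. We write
$Q[a]=a^\top Qa$ and $\langle P,Q\rangle=\tr PQ$, and $|Q|$ for the Frobenius norm.
A \emph{cone} is a set closed under multiplication by positive numbers.

Let $\cG$ be the set of $n\times n$ matrices $Q$ with the following property:
for each $\Delta\in\ZZ^n$ with $\|\Delta\|_\infty=2$ there is
$d\in\{-1,0,1\}^n$ with
\begin{equation}\label{good}
 d\equiv\Delta\pmod 2,\qquad Q[d]<Q[\Delta].
\end{equation}
Then $\cG$ is an open cone containing $I$. Since $|d_i|\le|\Delta_i|$, it is stable
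under adding nonnegative diagonal matrices, and under taking the direct sum with
a positive diagonal matrix (which raises the dimension).

\begin{lemma}\label{LMsample}
Let $F$ be smooth near a cube $X=p+[0,L]^n$, where $L$ is a positive integer, and
let $\nabla^2F(y)\in\cG$ for all $y\in X$. For all large integers $\alpha$, the
function $f(x)=F(p+x/\alpha)$ with $\dom f=\{0,\dots,\alpha L\}^n$ is integrally
convex.
\end{lemma}
\begin{proof}
By compactness there is $\delta>0$ such that, for all $Q\in\nabla^2F(X)$ and all
$\Delta$, \eqref{good} can be met with $Q[\Delta]-Q[d]\ge\delta$.
Let $x,x'\in\dom f$ with $\Delta=x-x'$ of norm $2$. Choose such a $d$ for the
Hessian $Q$ at $p+(x+x')/(2\alpha)$. The points $x^\pm=(x+x'\pm d)/2$ lie in
$N((x+x')/2)\cap\dom f$, and Taylor's formula gives, uniformly,
\[
 f(x)+f(x')-f(x^+)-f(x^-)=\frac{Q[\Delta]-Q[d]+o(1)}{4\alpha^2}>0 .
\]
Hence Theorem~\ref{THlocal} applies.
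\end{proof}

\section{A Proximity Theorem with an Exponential Bound}\label{SCupper}

\subsection{Main result}

\begin{theorem}\label{THupper}
Let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be integrally convex and let $x^\alpha$ be an
$\alpha$-local minimizer. Then $f$ has a minimizer $x^*$ with
\[
 \|x^\alpha-x^*\|_\infty\le 2^{n-1}(\alpha-1).
\]
\end{theorem}

The next table compares this bound with Theorem~\ref{THold} and with the lower
bound of Example~\ref{EXzono}.
\[
\begin{array}{c|cccccc}\hline
n&2&3&4&5&6&7\\ \hline
\beta_n&2&5&13.5&41.5&146.25&586\\
2^{n-1}&2&4&8&16&32&64\\
\lfloor (n+1)^2/4\rfloor&2&4&6&9&12&16\\ \hline
\end{array}
\]

\begin{remark}
The proximity-scaling algorithm of \cite[Section 6]{MMTT} uses at most
$(12\beta_n)^n$ function evaluations per scaling phase.
Running it with $2^{n-1}$ in place of $\beta_n$ reduces this bound from
$2^{\Theta(n^2\log n)}$ to $6^n2^{n^2}$.
\end{remark}

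\subsection{Tool for the proof: a parallelogram inequality}

Assume $x^\alpha=\zero$. For $1\le k\le n$, a vector $d\in\{0,1\}^k$ with $d_1=1$,
and an integer $t\ge0$, define
\[
 Y_d(t)=\{y\in\ZZ^n\mid \zero\le y\le t\one,\ y_i=td_i\ (i\le k)\},
 \qquad g_d(t)=\min_{y\in Y_d(t)}f(y).
\]
For $k<n$ and integers $p,q\ge0$, also define
\[
 h(p,q)=\min\{f(y)\mid y\in Y_d(p+q),\ y_{k+1}=q\}.
\]
Then $h(p,0)=g_{(d,0)}(p)$ and $h(0,q)=g_{(d,1)}(q)$.
The inequality of \cite[Proposition 3.3]{MMTT}, which settles the case $n=2$
there, carries over to $h$ in every dimension.

\begin{lemma}\label{LMpara}
Suppose $h(p,q)<+\infty$. Then $h$ is finite on $\{0,\dots,p\}\times\{0,\dots,q\}$,
and if $p,q\ge1$, then
\begin{equation}\label{para}
 h(p,q)+h(p-1,q-1)\ge h(p-1,q)+h(p,q-1).
\end{equation}
\end{lemma}
\begin{proof}
Let $t=p+q\ge1$ and let $y$ attain $h(p,q)$. The point $z=(1-1/t)y$ lies between
$\zero$ and $y$, so $\tilde f(z)<+\infty$. Also $N(z)\subseteq Y_d(t-1)$ and
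$z_{k+1}=q-q/t$. If $p,q\ge1$, then $q-1<z_{k+1}<q$, so both $q-1$ and $q$ occur as
the $(k+1)$st component of a point of $N(z)\cap\dom f$. Hence $h(p,q-1)$ and
$h(p-1,q)$ are finite. If $q=0$ or $p=0$, the same argument shows that
$h(p-1,0)$ or $h(0,q-1)$, respectively, is finite. The first claim follows by
induction.

For \eqref{para}, let $y'$ attain $h(p-1,q-1)$ and put $z=(y+y')/2$. Again
$N(z)\subseteq Y_d(t-1)$, and now $z_{k+1}=q-1/2$. A convex combination of points
of $N(z)$ representing $z$ gives weight $1/2$ to each of the values $q-1$ and $q$
of that component. Therefore
$f(y)+f(y')\ge2\tilde f(z)\ge h(p-1,q)+h(p,q-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THupper}}

Call an integer $t\ge1$ a \emph{descent} of $d$ if $g_d(t)<g_d(t-1)$. We show by
downward induction on $k$ that every descent of $d\in\{0,1\}^k$ satisfies
\begin{equation}\label{descent}
 t\le2^{n-k}(\alpha-1).
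\end{equation}
For $k=n$, the function $g_d(t)=f(td)$ is convex in $t$. A descent $t\ge\alpha$
would give $f(\alpha d)<f(\zero)$, contrary to the assumption.

Let $k<n$ and let $t$ be a descent of $d$. Write $g_d(t)=h(p,q)$ with $p+q=t$.
If $p\ge1$, summing \eqref{para} over the second argument gives
\[
 h(p,0)-h(p-1,0)\le h(p,q)-h(p-1,q)\le g_d(t)-g_d(t-1)<0,
\]
so $p$ is a descent of $(d,0)$. Symmetrically, if $q\ge1$, then $q$ is a descent
of $(d,1)$. Thus $p,q\le2^{n-k-1}(\alpha-1)$, which proves \eqref{descent}.

Now let $x\in\dom f$ with $t=\|x\|_\infty>2^{n-1}(\alpha-1)$. After permuting the
variables and changing signs, we have $x\in Y_{(1)}(t)$. By \eqref{descent},
$g_{(1)}(t-1)\le g_{(1)}(t)\le f(x)$. So some point of norm $t-1$ has value at most
$f(x)$. Repeating this, we see that a minimizer of $f$ on the finite set
$\{x\mid\|x\|_\infty\le2^{n-1}(\alpha-1)\}$ is a global minimizer. \qed

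\subsection{Tightness for $n\le3$}

\begin{example}\label{EXzono}
Let $m=\lceil n/2\rceil$. Let $A$ be the rectangular matrix whose columns are the
characteristic vectors of the intervals of $\{1,\dots,n\}$ containing $m$. It has
$m(n+1-m)=\lfloor(n+1)^2/4\rfloor$ columns, and it is totally unimodular because it
is an interval matrix \cite{Sch}. Put
$P=\{A\lambda\mid\zero\le\lambda\le(\alpha-1)\one\}$.
By total unimodularity, the intersection of $P$ with any integral box is an
integral polytope. Hence $f(x)=-x_m$ with $\dom f=P\cap\ZZ^n$ is integrally convex.

Suppose $\alpha d=A\lambda\in P$ with $d\in\{-1,0,1\}^n$ and $d_m=1$. Then $d$ is
a $0$-$1$ vector and is a convex combination of distinct $0$-$1$ vectors with
weights less than $1$. This is impossible, so $\zero$ is an $\alpha$-local
minimizer. Every minimizer has $x_m=\lfloor(n+1)^2/4\rfloor(\alpha-1)$. For $n\le3$
this equals $2^{n-1}(\alpha-1)$.
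\end{example}

\section{A Superpolynomial Lower Bound}\label{SClower}

\subsection{Main result}

\begin{theorem}\label{THlower}
There is an absolute constant $c>0$ with the following property. For every
sufficiently large $n$ and every integer $\alpha\ge\alpha_0(n)$, there is an
integrally convex function on $\ZZ^n$, whose effective domain is a finite box,
such that $\zero$ is an $\alpha$-local minimizer and every minimizer $x^*$ satisfies
\[
 \|x^*\|_\infty\ge\alpha\exp(cn^{1/4}).
\]
\end{theorem}

We start from a smooth convex function that has a long, nearly flat valley in a
direction far from all $0$-$1$ vectors. We then add a uniformly small, rapidly
oscillating function that moves its Hessian into $\cG$ at every point, and apply
Lemma~\ref{LMsample}.

\subsection{Tools for the proof: correctors and rank-one segments}

A set $\cU$ of matrices is \emph{admissible} if it is an open cone, contains $I$,
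and is stable under adding nonnegative diagonal matrices. For example, $\cG$ is
admissible. A \emph{corrector} is a smooth $\ZZ^n$-periodic function. Define
\[
 \hU=\{Q\mid \text{for some corrector }\varphi,\ \
 Q+\nabla^2\varphi(y)\in\cU\text{ for all }y\}.
\]
If $\cU$ is admissible, then so is $\hU$, and $\cU\subseteq\hU$. For any matrix $Y$,
\begin{equation}\label{shift}
 \cU+Y\subseteq\cU'\quad\Longrightarrow\quad \hU+Y\subseteq\widehat{\cU'} .
\end{equation}
The first tool says that correctors chosen at different points can be glued.

\begin{proposition}\label{PRglue}
Let $\cU$ be admissible, let $A:\RR^n\to\hU$ be continuous and $\ZZ^n$-periodic,
and let $\delta>0$. There is a corrector $\varphi$ with $|\varphi|\le\delta$ and
$A(y)+\nabla^2\varphi(y)\in\cU$ for all $y$. In particular, $\widehat{\hU}=\hU$.
\end{proposition}
\begin{proof}
See Appendix~\ref{SCglue}.
\end{proof}

Let $\cW$ be an admissible convex set of positive definite matrices. Put
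\[
 \cP=\{P\mid\tr P=1,\ \langle P,Y\rangle\ge0\ (Y\in\cW)\},
\]
and let $\cP_0$ consist of those $P\in\cP$ that are positive semidefinite or have
rank at most $2$. Both sets are compact, since $I$ is interior to $\cW$. Call $Q$
\emph{regular} if $\langle P,Q\rangle>0$ for all $P\in\cP_0$. This is an open
condition.

\begin{lemma}\label{LMregular}
Suppose that $Q$ is positive definite and that for each vector $b$ there is
$Y\in\cW$ with $Yb=Qb$. Then $Q$ is regular.
\end{lemma}
\begin{proof}
Let $P\in\cP_0$. If $P\succeq0$, then $\langle P,Q\rangle>0$. Otherwise $P$ is
indefinite of rank $2$, so $P=bb'^\top+b'b^\top$ for some $b,b'$. Then
$\langle P,Q\rangle=\langle P,Y\rangle$, and this is positive because $\cW$ is open.
\end{proof}

\begin{proposition}\label{PRsegment}
Let $\cU$ be an admissible set of positive definite matrices with
$\cU+\cW\subseteq\cU$. Suppose that $Q_0,Q_1\in\hU$, that $Q_1-Q_0$ has rank one,
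and that $Q_0$ is regular. Then the segment from $Q_0$ to $Q_1$ lies in $\hU$.
\end{proposition}
\begin{proof}
See Appendix~\ref{SCsegment}.
\end{proof}

Splitting along rank-one segments is the lamination method of convex integration
\cite{MS,Kir}. That method yields an inclusion for the Hessian almost everywhere.
We sample the function on a lattice and therefore need the inclusion everywhere.
This is the purpose of the two propositions.

\subsection{Reduction to a family of matrices}

For a positive integer $k$ we fix the parameters
\begin{equation}\label{param}
 \eps=1/k,\qquad C=10^5k^2,\qquad n=32k^2C,\qquad s=128k+1 .
\end{equation}

\begin{proposition}\label{PRcore}
Let $1\le m\le n$, and let $q_i\in(0,1]$ and $z_i\in[1/5,1]$ for $i=1,\dots,m$.
Put $u_i=q_iz_i$ and $\omega=\sum_iq_iz_i^2$. Then, in dimension $m$,
\begin{equation}\label{coreA}
 A=\diag(q)-\frac{uu^\top}{\omega+\eps n}+\eps I\ \in\ \hG .
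\end{equation}
\end{proposition}

We first derive Theorem~\ref{THlower} from this proposition. It suffices to treat
the values of $n$ in \eqref{param} with $k$ large, because further variables can
be fixed to $0$.

Fix a smooth even function $\psi:\RR\to\RR$ with $\psi(0)=0$ and $0\le\psi''\le1$,
such that $\psi''(\xi)>0$ exactly when $|\xi|<1/5$. With $c_0=5\psi(1/5)$ we have
$\psi(\xi)\ge c_0|\xi|$ for $|\xi|\ge1/5$. Put $c_1=c_0/21$ and
$L=\lfloor e^{c_1k/2}\rfloor$. Let $v_i=2/5$ for $i\le n/2$ and $v_i=4/5$ for
$i>n/2$. For $y\in\RR^n_+$ define
\begin{align*}
 \Psi(t,y)&=\sum_i t\,\psi(y_i/t-v_i)+\eps n\,t\log t\qquad(t>0),\\
 F(y)&=\min_{t>0}\Psi(t,y)+\eps\sum_i y_i\log(y_i/L).
\end{align*}
We have $\partial_t^2\Psi>0$, and $\partial_t\Psi-\eps n\log t$ is bounded. So the
minimum is attained at a unique $t=t(y)$, which is smooth in $y$. Thus $F$ is
continuous on $\RR^n_+$ and smooth in its interior.

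\paragraph{Step 1: the Hessian.}
Let $y>\zero$, $t=t(y)$, $z_i=y_i/t$ and $q_i=\psi''(z_i-v_i)$. Define $u$ and
$\omega$ as in Proposition~\ref{PRcore}. Then
$t\,\partial_{y_i}^2\Psi=q_i$, $t\,\partial_t\partial_{y_i}\Psi=-u_i$ and
$t\,\partial_t^2\Psi=\omega+\eps n$. Hence
\[
 t\,\nabla^2F(y)=\diag(q)-\frac{uu^\top}{\omega+\eps n}+\diag(\eps/z_i).
\]
If $q_i>0$, then $z_i\in[1/5,1]$. On these indices the right-hand side is a matrix
\eqref{coreA} plus a nonnegative diagonal matrix. The remaining indices contribute
a positive diagonal direct summand. Therefore $\nabla^2F(y)\in\hG$.

\paragraph{Step 2: the values.}
We claim that, for large $k$,
\begin{align}
 F(\zero)&<F(d) &&(d\in\{0,1\}^n,\ d\ne\zero),\label{val1}\\
 F(L^{1/4}v)&<F(y) &&(y\ge\zero,\ \|y\|_\infty\le L^{1/5}).\label{val2}
\end{align}
Let $d\in\{0,1\}^n$ be nonzero, let $t>0$, and put
$\Xi=\sum_it\,\psi(d_i/t-v_i)$. The number $1/t$ is at distance at least $1/5$ from
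$2/5$ or from $4/5$, and $0$ is at distance at least $1/5$ from both. Hence
$\Xi\ge c_0nt/10$. Each term is at least $c_0(d_i-t)$, so also
$\Xi\ge c_0(\|d\|_1-nt)$. Averaging these bounds with weights $20/21$ and $1/21$
gives $\Xi\ge c_1(nt+\|d\|_1)$. Consequently
\[
 F(d)\ge(c_1-\eps\log L)\|d\|_1+\min_{t>0}(c_1nt+\eps nt\log t)
 \ge\frac{c_1}{2}-\eps n\,e^{-c_1k}>0 .
\]
Letting $t\to0$ shows $F(\zero)\le0$. This proves \eqref{val1}.

Taking $t=L^{1/4}$ and using $2/5\le v_i\le1$, we get
\[
 F(L^{1/4}v)\le\eps nL^{1/4}\Bigl(\frac14-\frac25\cdot\frac34\Bigr)\log L
 =-\frac{\eps n}{20}L^{1/4}\log L .
\]
For $\|y\|_\infty\le L^{1/5}$, the inequality $\xi\log\xi\ge-1/e$ gives
$F(y)\ge-\eps n(1+L^{1/5}\log L)$. This proves \eqref{val2}.

\paragraph{Step 3: correction and sampling.}
By \eqref{val1} and continuity, there is $p=\eta\one$ with $0<\eta<1/5$ such that
$F(p)<F(p+d)$ for all nonzero $d\in\{0,1\}^n$. Let $X=p+[0,L]^n$. Extend
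$\nabla^2F$ from $X$ to a continuous periodic map by reflections, and apply
Proposition~\ref{PRglue} after rescaling the period. We obtain a smooth $F'$,
uniformly as close to $F$ on $X$ as we wish, with $\nabla^2F'\in\cG$ on $X$.
Choose it so close that it still satisfies $F'(p)<F'(p+d)$, as well as
\eqref{val2} for $y\in X$.

By Lemma~\ref{LMsample}, $f(x)=F'(p+x/\alpha)$ on $\{0,\dots,\alpha L\}^n$ is
integrally convex for large $\alpha$. The origin is an $\alpha$-local minimizer.
For large $\alpha$ the sample points come arbitrarily close to $L^{1/4}v$. By
\eqref{val2}, every minimizer therefore has $\|x^*\|_\infty\ge\alpha(L^{1/5}-1)$.
Since $L=\lfloor e^{c_1k/2}\rfloor$ and $n=32\cdot10^5k^4$,
Theorem~\ref{THlower} follows. \qed

\subsection{Proof of Proposition~\ref{PRcore}}

We work in dimension $m$. For $B\subseteq[m]=\{1,\dots,m\}$, the symbols $z_B$,
$u_B$ and $I_B$ denote restrictions to $B$, extended by zeros. Other matrices
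indexed by a subset are extended by zeros in the same way.

Since $15k\log(1+\eps/8)\ge15/9>\log5$, we can partition $[m]$ into \emph{groups}
$G_1,\dots,G_T$ such that
\begin{equation}\label{groups}
 T\le16k,\qquad |G_j|\le n/k=32kC,\qquad
 z_i\le(1+\eps/8)z_l\quad(i,l\in G_j).
\end{equation}
Indeed, first form at most $15k$ classes by the size of $z_i$, and then split the
classes that are too large.

Let $\cW$ be the set of matrices $\kappa I+D+W$, where $\kappa>0$, $D$ is
nonnegative diagonal, $W\succeq0$, and
\begin{equation}\label{coneW}
 W_{ii}\le\frac8C D_{ii}\quad(i\in[m]),\qquad \tr W\le16k\min_iD_{ii}.
\end{equation}
This is a convex cone, stable under adding nonnegative diagonal matrices. It
contains a neighborhood of $I$: move a small multiple of $I$, together with the
perturbation, into $W$. It follows that $\cW$ is open, and hence admissible.

A \emph{block} is a set of at most $s$ indices from one group. A matrix $V$ is
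diagonally dominant if $V_{ii}\ge\sum_{l\ne i}|V_{il}|$ for all $i$. For
$Z\subseteq[m]$, let $\cV(Z)$ be the set of sums of diagonally dominant matrices
supported on pairwise disjoint blocks in $Z$. Put $\cU(Z)=\cW+\cV(Z)$. This set
is admissible, consists of positive definite matrices, and is stable under
adding $\cW$. By \eqref{shift},
\begin{equation}\label{addblock}
 \hU(Z\setminus B)+\cV(B)\subseteq\hU(Z)\qquad(B\subseteq Z).
\end{equation}

\begin{lemma}\label{LMround}
Let $D'\succeq\frac{\eps}{4}I$ be diagonal. Let $W'\succeq0$ satisfy
$W'_{ii}\le\frac8CD'_{ii}$ for all $i$, and
$W'[y]\le\frac1{2C}\sum_j(u_{G_j}^\top y)^2$ for all $y$. Then
$\cU([m])+D'+W'\subseteq\cG$.
\end{lemma}
\begin{proof}
Let $Q=V+\kappa I+\bar D+\bar W$, where $V\in\cV([m])$, $\bar D=D+D'$,
$\bar W=W+W'$, and $D,W$ satisfy \eqref{coneW}. After adding singletons, the
blocks of $V$ partition $[m]$. Given $\Delta$ with $\|\Delta\|_\infty=2$, write
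$\Delta=d^0+2g$, where $d^0,g\in\{-1,0,1\}^m$ have disjoint supports. Among the
vectors obtained from $d^0$ by reversing the sign on some of the blocks, let $d$
minimize $\bar W[d]$.

To bound $\bar W[d]$, sort the blocks $B$ of each group by the value
$u_B^\top d^0\in[-s,s]$. Pair consecutive blocks, leaving at most one unpaired.
Give the two blocks of each pair opposite signs. Then multiply each pair, and each
unpaired block, by an independent random sign. The resulting vector $d'$ always
satisfies $|u_{G_j}^\top d'|\le3s$. Each pair has at most $2s$ indices, so the
Cauchy--Schwarz inequality bounds the expectation of $W[d']$ by $2s\tr W$. By
\eqref{param}, \eqref{groups} and \eqref{coneW},
\[
 \bar W[d]\le2s\tr W+\frac{9Ts^2}{2C}
 \le4128k^2\min_iD_{ii}+12k\le\frac C8\min_i\bar D_{ii}.
\]
Thus $\bar W_{ii}\,\bar W[d]\le\bar D_{ii}^2$ for every $i$. In the seminorm
$\|y\|=\bar W[y]^{1/2}$ we have
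$\|\Delta\|\ge\|d^0\|-2\|g\|\ge\|d\|-2\|g\|$ and
$\|g\|\le\sum_{g_i\ne0}\bar W_{ii}^{1/2}$. Hence
\[
 \bar W[d]-\bar W[\Delta]\le4\|d\|\,\|g\|\le4\sum_{g_i\ne0}\bar D_{ii}
 =\bar D[\Delta]-\bar D[d].
\]
By diagonal dominance, $V[\Delta]-V[d]=V[\Delta]-V[d^0]=4g^\top V(g+d^0)\ge0$.
Finally, $\kappa I[\Delta]>\kappa I[d]$. This proves \eqref{good}.
\end{proof}

A \emph{state} on $Z\subseteq[m]$ is a matrix indexed by $Z$ of the form
\[
 M=\diag(\lambda_i\mid i\in Z)+\sum_j\mu_j\,z_{Z_j}z_{Z_j}^\top,
 \qquad Z_j=Z\cap G_j,
\]
where
\begin{equation}\label{state}
 0\le\mu_j\le\frac2C,\qquad \lambda_i\ge\frac12+\frac C4\mu_j\quad(i\in Z_j).
\end{equation}
A principal submatrix of a state is a state. For any positive definite $M$ indexed
by $Z$, put
\[
 \Phi_Z(M)=M^{-1}+\frac\eps4I_Z+\frac\eps2I .
\]
For a state we have $M^{-1}=\sum_jS(Z_j,\mu_j)$. Here, for $0\le\mu\le\infty$,
the matrix $S(B,\mu)$ is defined by
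\begin{equation}\label{Sform}
 S(B,\mu)[y]=\min_{x\in\RR}\Bigl\{\frac{x^2}{\mu}
 +\sum_{i\in B}\frac{(y_i-xz_i)^2}{\lambda_i}\Bigr\},
\end{equation}
with the convention that $x=0$ and the first term vanishes when $\mu=0$.
Explicitly, $S(B,\mu)=\diag(1/\lambda_i)-ww^\top/(1/\mu+w^\top z_B)$ on $B$, where
$w_i=z_i/\lambda_i$. If $B$ lies in one group, then \eqref{groups} shows that in
row $i$ the diagonal entry minus the absolute off-diagonal sum is at least
\[
 \frac1{\lambda_i}\Bigl(1-\frac{z_i\sum_{l\in B}w_l}{\sum_{l\in B}w_lz_l}\Bigr)
 \ge-\frac{\eps}{8\lambda_i}\ge-\frac\eps4 .
\]
Therefore
\begin{equation}\label{Sblock}
 S(B,\mu)+\frac\eps4I_B\in\cV(B)\qquad\text{if $B$ is a block or $\mu=0$.}
\end{equation}

\begin{lemma}\label{LMstatereg}
If $M$ is a state on $Z$, then $\Phi_Z(M)$ is regular.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{LMregular}. Given $b$, let $x_j$ attain the
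minimum defining $S(Z_j,\mu_j)[b]$, and put $\xi_i=x_jz_i$ for $i\in Z_j$. Then
$(M^{-1}b)_i=(b_i-\xi_i)/\lambda_i$. Define a diagonal matrix $D$ and the vector
$r=M^{-1}b-Db$ by
\[
 D_{ii}=\frac{(b_i-\xi_i)^2}{\lambda_i(b_i^2+\xi_i^2)},\qquad
 r_i=\frac{\xi_i(b_i^2-\xi_i^2)}{\lambda_i(b_i^2+\xi_i^2)} .
\]
Both entries are taken to be $0$ if $i\notin Z$ or $b_i=\xi_i=0$. Using
$\lambda_i\ge1/2$ and \eqref{Sform}, we obtain
\[
 r_i^2\le4D_{ii}\xi_i^2,\qquad
 r^\top b=\sum_{\mu_j>0}\frac{x_j^2}{\mu_j}+\sum_{i\in Z}D_{ii}\xi_i^2 .
\]
Put $W=rr^\top/(r^\top b)$ if $r\ne\zero$, and $W=0$ otherwise. Then
$(D+W)b=M^{-1}b$ and $\tr W\le4$. For $i\in Z_j$ we have
$W_{ii}\le4\mu_jD_{ii}\le\frac8CD_{ii}$. Hence
\[
 Y=\frac\eps4I+\Bigl(D+\frac\eps4I_Z+\frac\eps4I\Bigr)+W
\]
belongs to $\cW$ and satisfies $Yb=\Phi_Z(M)b$.
\end{proof}

\begin{lemma}\label{LMinduct}
If $M$ is a state on $Z$, then $\Phi_Z(M)\in\hU(Z)$.
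\end{lemma}
\begin{proof}
We use induction on $|Z|$. For $Z=\emptyset$ the matrix is $\frac\eps2I\in\cW$.
Otherwise choose $j$ with $Z_j\ne\emptyset$ and put $p=|Z_j|$. If $p\le s$ or
$\mu_j=0$, apply the induction hypothesis to $Z\setminus Z_j$, and then
\eqref{Sblock} and \eqref{addblock}.

Assume now that $p>s$ and $\mu_j>0$. Let $B$ range over the $s$-element subsets of
$Z_j$, and put
\[
 J=\binom{p-2}{s-2}^{-1}\sum_Bz_Bz_B^\top
 =z_{Z_j}z_{Z_j}^\top+\frac{p-s}{s-1}\diag(z_i^2\mid i\in Z_j).
\]
Since $(p-s)/(s-1)\le C/4$, the matrices $M_\nu=M-\nu J$ with $0\le\nu\le\mu_j$
satisfy \eqref{state}, so they are states. The last one, $M_{\mu_j}$, has $j$th
coefficient zero. By the case already treated, $\Phi_Z(M_{\mu_j})\in\hU(Z)$.

Let $M'$ be positive definite. As $h$ increases from $0$ to $\infty$, the
Sherman--Morrison formula shows that $\Phi_Z(M'+hz_Bz_B^\top)$ moves along the
rank-one segment from $\Phi_Z(M')$ to
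\[
 \Phi^B(M')=\Phi_Z(M')-\frac{M'^{-1}z_Bz_B^\top M'^{-1}}{M'^{-1}[z_B]} .
\]
Suppose that $M'$ is a state. Adding $hz_Bz_B^\top$ introduces into
\eqref{Sform} a second variable $x'$, of cost $x'^2/h$, which is added to $x$ in the
terms with $i\in B$. In the limit those terms decouple from the others. Thus
\[
 \Phi^B(M')=\Phi_{Z\setminus B}(M'|_{Z\setminus B})+S(B,\infty)+\frac\eps4I_B .
\]
This lies in $\hU(Z)$ by the induction hypothesis, \eqref{Sblock} and
\eqref{addblock}.

Both regularity and membership in $\hU(Z)$ are open conditions. By
Lemma~\ref{LMstatereg}, the compact segment $\{M_\nu\}$ therefore has a neighborhood
$\mathcal O$ on which $\Phi_Z(M')$ is regular and $\Phi^B(M')\in\hU(Z)$ for all $B$.
Proposition~\ref{PRsegment} gives
\[
 M'\in\mathcal O,\ \ \Phi_Z(M')\in\hU(Z)\quad\Longrightarrow\quad
 \Phi_Z(M'+hz_Bz_B^\top)\in\hU(Z)\quad(h\ge0).
\]
Start at $M_{\mu_j}$. Add $\frac{\mu_j}{r}\binom{p-2}{s-2}^{-1}z_Bz_B^\top$ for each
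$B$ in turn, and repeat this for $r$ rounds. If $r$ is large, all intermediate
matrices lie in $\mathcal O$. The last one is $M$.
\end{proof}

To finish the proof of Proposition~\ref{PRcore}, put
$\omega_j=\sum_{i\in G_j}q_iz_i^2$ and
$\theta_j=(\omega_j+C)/(\omega_j+2C)\in[1/2,1)$. The numbers
$\lambda_i=1/(\theta_jq_i)$ for $i\in G_j$ and $\mu_j=1/(\theta_jC)$ satisfy
\eqref{state}. The resulting state $M$ on $[m]$ has
\[
 M^{-1}=\diag(\theta_jq_i)-\sum_j\frac{u_{G_j}u_{G_j}^\top}{\omega_j+2C}.
\]
Hence $A=\Phi_{[m]}(M)+D'+W'$, where $D'$ is diagonal and
\[
 D'_{ii}=\frac\eps4+(1-\theta_j)q_i\quad(i\in G_j),\qquad
 W'=\sum_j\frac{u_{G_j}u_{G_j}^\top}{\omega_j+2C}-\frac{uu^\top}{\omega+\eps n}.
\]
Since $2TC\le\eps n$, the Cauchy--Schwarz inequality gives $W'\succeq0$. Moreover
$W'_{ii}\le q_i/(\omega_j+2C)\le D'_{ii}/C$. So $D'$ and $W'$ meet the hypotheses
of Lemma~\ref{LMround}. That lemma, Lemma~\ref{LMinduct} and \eqref{shift} yield
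$A\in\hG$. \qed

\section{Concluding Remarks}\label{SCconcl}

The best proximity coefficient for integrally convex functions satisfies
\[
 \exp(cn^{1/4})\le\beta_n^*\le2^{n-1}
\]
for large $n$. We have not decided whether $\beta_n^*=2^{\Theta(n)}$, and we have no
reason to believe that the exponent $1/4$ is optimal. The first unknown value is
$\beta_4^*\in[6,8]$.

The proof of Theorem~\ref{THlower} uses compactness and gives no estimate of
$\alpha_0(n)$. It therefore leaves open whether a bound polynomial in $n$ holds for
a fixed scaling unit such as $\alpha=2$.

\appendix

\section{Proof of Proposition~\ref{PRglue}}\label{SCglue}

We work on the torus $\TT=\RR^n/\ZZ^n$. A set is \emph{$(\ell,\gamma)$-scattered} if
it is a finite union of closed pieces of diameter at most $\ell$, at mutual
distances greater than $\gamma$. We first cut $\TT$ into small pieces by walls
on which the Hessian has a large diagonal. The use of slightly tilted walls is in
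the spirit of holonomic approximation \cite{EM}. The merging of pieces is a
standard device in the theory of asymptotic dimension \cite{BD}.

\begin{lemma}\label{LMwall}
Let $R,\delta,\ell>0$. There are a corrector $\varphi_0$ with $|\varphi_0|\le\delta$,
a set $\Sigma\subseteq\TT$ that is $(\ell,\gamma)$-scattered for some $\gamma>0$, and
nonnegative diagonal matrices $D(y)$ such that
\[
 |\nabla^2\varphi_0(y)-D(y)|\le\delta\quad(y\in\TT),\qquad
 D(y)\succeq RI\quad(y\notin\Sigma).
\]
\end{lemma}
\begin{proof}
Let $\eta=\delta/(2n^2)$. Take a smooth $1$-periodic function $\chi$ with
$\chi''\ge-\eta$ everywhere and $\chi''\ge R$ within some distance
$\theta\in(0,1/2)$ of $\ZZ$. For each $i$, choose linearly independent integer
vectors $a_{i1},\dots,a_{in}$ whose directions are so close to the $i$th unit
vector $e_i$ that
\[
 \max|\chi''|\cdot\Bigl|\frac{a_{ij}a_{ij}^\top}{|a_{ij}|^2}-e_ie_i^\top\Bigr|\le\eta .
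\]
For large integers $m_1,\dots,m_n$, put
\[
 \varphi_0(y)=\sum_{i,j}\frac{\chi(m_ia_{ij}^\top y)}{m_i^2|a_{ij}|^2},\qquad
 D_{ii}(y)=\sum_j\max\{\chi''(m_ia_{ij}^\top y),0\}.
\]
Then $|\varphi_0|\le\delta$ and $|\nabla^2\varphi_0-D|\le2n^2\eta=\delta$. Also
$D_{ii}\ge R$ outside
\[
 \Sigma_i=\{y\mid \mathrm{dist}(m_ia_{ij}^\top y,\ZZ)\ge\theta\text{ for all }j\}.
\]
This set is a disjoint union of closed parallelepipeds of diameter $O(1/m_i)$.

We choose the $m_i$ successively. Suppose that
$\Sigma_1\cup\dots\cup\Sigma_{i-1}$ is $(\ell',\gamma')$-scattered. Take $m_i$ so
large that $\Sigma_i$ is $(\sigma,\gamma)$-scattered with
$0<\gamma\le\sigma\le\min\{\gamma'/3,\ \ell/(4n)\}$. Each new piece is within
distance $\gamma$ of at most one old piece. Merge it with that piece if there is
one. The union is then $(\ell'+\ell/n,\gamma)$-scattered. After $n$ steps,
$\Sigma=\bigcup_i\Sigma_i$ has the required properties.
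\end{proof}

We now prove the proposition. By compactness, there are $\ell>0$,
$\delta_0\in(0,1)$ and finitely many correctors $\varphi_1,\dots,\varphi_r$ with the
following property. Each set $O\subseteq\TT$ of diameter at most $\ell$ has an index
$j$ such that
\begin{equation}\label{cover}
 A(y)+\nabla^2\varphi_j(x)+E\in\cU\qquad(y\in O,\ x\in\TT,\ |E|\le\delta_0).
\end{equation}
Since $\cU$ is an open cone containing $I$, there is $R$ such that $Q+RI\in\cU$
whenever $|Q|\le\max|A|+\max_{j}\max|\nabla^2\varphi_j|+1$.

Apply Lemma~\ref{LMwall} with $R$, $\min\{\delta,\delta_0\}/2$ and $\ell$. For each
piece $O$ of $\Sigma$, choose an index $j(O)$ as in \eqref{cover} and a smooth
function $\chi_O:\TT\to[0,1]$ equal to $1$ on $O$. We may take these functions to
have disjoint supports. For a large integer $m$, put
\[
 \varphi(y)=\varphi_0(y)+m^{-2}\sum_O\chi_O(y)\,\varphi_{j(O)}(my).
\]
Then $|\varphi|\le\delta$ and
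\[
 A(y)+\nabla^2\varphi(y)=\Bigl[A(y)+\sum_O\chi_O(y)(\nabla^2\varphi_{j(O)})(my)
 +E(y)\Bigr]+D(y)
\]
with $|E(y)|\le\delta_0$. For $y\in\Sigma$, the bracket lies in $\cU$ by
\eqref{cover}, and so does the sum. For $y\notin\Sigma$, the sum lies in $\cU$ by
the choice of $R$. The last assertion of the proposition follows by taking $A$ to
be a constant plus the Hessian of a corrector. \qed

\section{Proof of Proposition~\ref{PRsegment}}\label{SCsegment}

We touch the complement of $\hU$ with a test function, as in the theory of
viscosity solutions. The exponential term in the test function is borrowed from
Hopf's lemma. Define
\[
 \gamma(Q)=\sup\{r\mid Q-rI\in\hU\}.
\]
The Hessian of a corrector has mean zero, so $\hU$ consists of positive definite
matrices. Together with admissibility, this shows that $\gamma$ is finite. We have
$\hU=\{\gamma>0\}$ and
\begin{equation}\label{gammaprop}
 \gamma(\rho Q+rI)=\rho\gamma(Q)+r\quad(\rho>0),\qquad
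 \gamma(Q+Y)\ge\gamma(Q)\quad(Y\in\cW).
\end{equation}
As $I$ is interior to $\cW$, it follows that $\gamma$ is Lipschitz, say with constant
$\Lambda$.

By regularity of $Q_0$, there is $\delta>0$ such that the compact set
$\cP_1=\{P\in\cP\mid\langle P,Q_0\rangle\le\delta\}$ is disjoint from $\cP_0$. So
there is $c>0$ such that every $P\in\cP_1$ is indefinite, has rank at least $3$,
and has an eigenvalue at most $-c$.

\paragraph{Step 1: a touching point.}
Suppose that $\gamma\le0$ at some point of the segment. Write the segment as
$\{Q_0+t\,aa^\top\mid t_-\le t\le t_+\}$ with $|a|=1$, and let $t_1=t_+-t_-$. One of
$t_\pm$ is $0$. Every matrix can be written uniquely as $Q=Q_0+t\,aa^\top+E$ with
$E[a]=0$. Put
\[
 \Gamma(Q)=\kappa e^{\sigma t}-K|E|^2,\qquad \eta_0=\kappa\sigma e^{\sigma t_1}.
\]
We choose $K$ large, then $\sigma>\max\{1,1152K/c\}$, and then $\kappa>0$ small, so
that $\eta_0$ is as small as we wish.

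The function $\gamma-\Gamma$ attains a negative minimum on the slab
$t_-\le t\le t_+$. On the boundary of the slab it is at least
$\min\{\gamma(Q_0),\gamma(Q_1)\}-\Lambda^2/(4K)-\eta_0>0$. So the minimum is attained
at an interior point $Q=Q_0+t\,aa^\top+E$. We have $\gamma(Q)\le\eta_0$ and
\begin{equation}\label{touch}
 \gamma(Q')-\gamma(Q)\ge\Gamma(Q')-\Gamma(Q)\qquad(Q'\text{ near }Q).
\end{equation}
Let $P=\nabla\Gamma(Q)=\eta\,aa^\top-2KE$, where
$\eta=\kappa\sigma e^{\sigma t}\le\eta_0$. Apply \eqref{touch} to $Q\pm hI$,
$(1\pm h)Q$, $Q-hY$ with $Y\in\cW$, and $Q+hP$, and let $h\downarrow0$. With
\eqref{gammaprop} this gives
\[
 P\in\cP,\qquad\langle P,Q\rangle=\gamma(Q),\qquad 2K|E|\le|P|\le\Lambda .
\]
Therefore
\[
 \langle P,Q_0\rangle=\gamma(Q)-t\eta+2K|E|^2
 \le(1+t_1)\eta_0+\frac{\Lambda^2}{2K}\le\delta ,
\]
that is, $P\in\cP_1$.

\paragraph{Step 2: two null directions.}
Call a vector $b$ \emph{null} if $P[b]=0$. Let $e$ be a unit vector with
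$P[e]\le-c$. The quadratic $\xi\mapsto P[a+\xi e]$ has real roots with product
$\eta/P[e]$. So there is a null vector $b$ with $|b-a|\le\sqrt{\eta/c}$. Since $P$
is indefinite, there is a null vector $b'$ with $Pb'\ne\zero$. If $Pb=\zero$, we
add a small multiple of $b'$ to $b$. Thus we may assume $Pb\ne\zero$ and
$|b-a|<2\sqrt{\eta/c}$.

The null vectors near $b$ form a smooth hypersurface, so they span a subspace of
codimension at most one. The bilinear form $P$ cannot vanish on such a subspace,
because its rank is at least $3$. Hence there are null vectors $a_1,a_2$ with
\[
 \nu=2a_1^\top Pa_2\ne0,\qquad |a_i-a|\le2\sqrt{\eta/c}\le1/2 .
\]
The second derivative of $\Gamma$ at $Q$ in the direction $a_ia_i^\top$ is at least
\[
 \sigma\eta\,(a^\top a_i)^4-2K|a_ia_i^\top-aa^\top|^2
 \ge\frac{\sigma\eta}{16}-\frac{72K\eta}{c}>0 .
\]
Rescale $a_1$ and $a_2$, and $\nu$ with them, so that both second derivatives equal
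$2$. Let $\theta$ be the mixed second derivative in the two directions.

\paragraph{Step 3: a corrector.}
For small $h>0$, define
\[
 \Theta(x_1,x_2)=-h(\cos x_1+\cos x_2)
 +\frac{h^2}{\nu}\Bigl(\frac18\sin2x_1\sin2x_2-\theta\sin x_1\sin x_2\Bigr),
\]
and put $X(x)=\sum_{i,j}\partial_i\partial_j\Theta(x)\,a_ia_j^\top$. Since
$P[a_1]=P[a_2]=0$, the terms of order $h$ in the Taylor expansion of $\Gamma$ vanish.
The terms containing $\theta$ cancel. Uniformly in $x$,
\begin{align*}
 \Gamma(Q+X(x))-\Gamma(Q)
 &=h^2\Bigl(\cos^2x_1+\cos^2x_2+\frac12\cos2x_1\cos2x_2\Bigr)+O(h^3)\\
 &=h^2\Bigl(\frac12+2\cos^2x_1\cos^2x_2\Bigr)+O(h^3).
\end{align*}
By \eqref{touch}, for small $h$ we have $\gamma(Q+X(x))>\gamma(Q)$ for all $x$. This
remains true when $a_1,a_2$ in the definition of $X$ are replaced by nearby rational
vectors. The function $y\mapsto\Theta(a_1^\top y,a_2^\top y)$ is then periodic, with
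Hessian $X(a_1^\top y,a_2^\top y)$. After rescaling it is a corrector whose Hessian
takes the same values.

It follows that $Q-\gamma(Q)I\in\widehat{\hU}$, and this set equals $\hU$ by
Proposition~\ref{PRglue}. But $\gamma(Q-\gamma(Q)I)=0$, a contradiction. \qed

\end{document}
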